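\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ecc}{\mathtt{cc}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\cl}{\operatorname{cl}}

\title{Counting and Listing Potential Maximal Cliques\\
by Edge Clique Cover: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korhonen proved that a graph whose edges can be covered by $\ecc$ cliques has at most $S(\ecc,2)$ minimal separators and at most $S(\ecc,3)+\ecc$ potential maximal cliques, where $S(\cdot,\cdot)$ denotes Stirling numbers of the second kind.
He also showed how to list the potential maximal cliques in $O^*(3^{\ecc})$ time without knowing a cover.

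We derive both results from one greedy observation: add up the components left by a potential maximal clique until their neighborhoods first cover it.
Apart from basic facts, we use only the standard two-condition characterization of potential maximal cliques.
The algorithm is a single backtracking search and relies on no earlier algorithm for listing minimal separators or potential maximal cliques.
It avoids duplicates in polynomial space, for which the original article needs $O^*(9^{\ecc})$ time.

\medskip
\noindent\textbf{Keywords:} Potential maximal cliques $\cdot$ Minimal separators $\cdot$ Edge clique cover $\cdot$ Enumeration algorithms
\end{abstract}

\section{Introduction}
A \emph{minimal triangulation} of a graph $G$ is obtained by adding an inclusion-minimal set of edges that makes $G$ chordal, that is, leaves triangles as the only induced cycles.
The maximal cliques of the minimal triangulations are the \emph{potential maximal cliques} (PMCs) of $G$.
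Once the PMCs have been listed, treewidth, minimum fill-in, feedback vertex set, and fractional hypertreewidth can be computed in polynomial time per PMC~\cite{BT01,FKTV08,FTV15,MTT12}.

A family of cliques is an \emph{edge clique cover} of $G$ if every edge has both ends in some member of the family.
Korhonen~\cite{Kor22} showed that graphs with a small edge clique cover have few PMCs and that these can be listed quickly.
The purpose of this article is to give a simpler proof of this result.

\subsection{Techniques}
The original proof consists of two separate arguments.
The counting argument partitions the cover into ``good'' parts, merges ``compatible'' parts, and shows by cases that exactly three parts remain unless the PMC belongs to the cover.
This does not give an algorithm when the cover is unknown.
The algorithm instead rests on a structure theorem of Bouchitt\'e and Todinca~\cite{BT02}.
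It runs a minimal separator enumeration algorithm~\cite{Tak10} nested inside itself, on a chain of induced subgraphs, and lifts the PMCs found back to $G$.

We replace both the merging process and the structure theorem by Lemma~\ref{lem:split}.
Call a vertex set $X$ \emph{closed} if every vertex of $N(X)$ has a neighbor outside $N[X]$.
We show that each PMC is either $N[v]$ for a vertex $v$, or $N(X)\cup N(Y)$ for disjoint closed sets $X$ and $Y$ with no edge between them.
The cliques meeting $X$, the cliques meeting $Y$, and the remaining cliques form a tripartition of the cover, which gives the count.
Closedness does not refer to the cover, so the pairs $(X,Y)$ can be listed from the graph alone, which gives the algorithm.

\subsection{Contributions}
We reprove Theorems~1 and~2 of~\cite{Kor22}.
Let $S(k,r)$ be the number of partitions of a $k$-element set into $r$ non-empty unordered parts, and let $O^*(\cdot)$ hide factors polynomial in the size of the graph.

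\begin{theorem}\label{the:count}
Suppose that $\ecc$ cliques cover the edges of a graph $G$.
Then $G$ has at most $S(\ecc,2)$ minimal separators and at most $S(\ecc,3)+\ecc$ PMCs.
\end{theorem}

Both bounds are attained for every $\ecc$~\cite{Kor22}.

\begin{theorem}\label{the:list}
Given only a graph $G$, one can list its PMCs, each exactly once, in $O^*(3^{\ecc})$ time and polynomial space, where $\ecc$ is the least size of an edge clique cover of $G$.
\end{theorem}

Theorem~\ref{the:list} is slightly stronger than the original, where removing duplicates takes either exponential space or $O^*(9^{\ecc})$ time.
The $O^*(3^{\ecc})$ time algorithms for the problems named above follow from it as before.
We do not revisit the problem-specific refinements in the later sections of~\cite{Kor22}.

\subsection{Related Work}
The description of minimal separators by bipartitions and of PMCs by tripartitions of a cover is due to Korhonen~\cite{Kor22}, as is charging the running time to pairs of disjoint subsets of the cover.
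Our Lemma~\ref{lem:closed} is his lemma on full components of minimal separators, extended to closed sets by the same argument.
The term \emph{free} PMC, and the observation that any other PMC has the form $N[v]$, are taken from~\cite{Kor20}.

Fomin and Villanger~\cite{FV10} simplified PMC enumeration in terms of the number of vertices by describing each PMC through one connected set and one vertex.
Covering a PMC by the neighborhoods of some of its components is a familiar step for graphs without long induced paths, see e.g.~\cite{CCKPR24}.
Our greedy step is akin to the classical observation that an intersecting hypergraph without singleton edges is 3-colorable~\cite{EL75}.
The closed sets correspond to the elements of the separability lattice of Berry and Bordat~\cite{BB99}, and we list pairs of them by the standard ``flashlight'' backtracking method, see e.g.~\cite{MS19}.

For general graphs, Brosse et al.~\cite{BCLPR24} gave an output-sensitive algorithm that lists PMCs in polynomial space.
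Kenig~\cite{Ken26} reports a recent algorithm of Berg\'e, Limouzy, and Schivre that lists them in $O(n^4m)$ amortized time each, in graphs with $n$ vertices and $m$ edges.
Combined with Theorem~\ref{the:count}, this gives another route to the time bound of Theorem~\ref{the:list}.
That route passes through output-linear enumeration in all graphs, which was a long-standing open problem and which our proof does not need.

\subsection{Organization of the Article}
Section~\ref{sec:prelim} fixes notation and states the characterization of PMCs.
Theorem~\ref{the:count} is proved in Section~\ref{sec:char} and Theorem~\ref{the:list} in Section~\ref{sec:enum}.
Section~\ref{sec:concl} has a closing remark.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation on Graphs}
As in~\cite{Kor22}, graphs are finite, simple, and connected; a disconnected input is handled one component at a time.
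We disregard the trivial one-vertex graph.
We fix an order $v_1,\dots,v_n$ of the vertex set $V(G)$.

For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$.
We write $N(X)=N[X]\setminus X$ and $N[v]=N[\{v\}]$.
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
Deleting $X$ from $G$ gives the graph $G\setminus X$, whose components we identify with their vertex sets.
Such a component $C$ is \emph{full} if $N(C)=X$, and $X$ is a \emph{minimal separator} if it has at least two full components.

\subsection{Potential Maximal Cliques}
We work with PMCs only through the following characterization, which is also the starting point of~\cite{Kor22}.

\begin{proposition}[{\cite[Theorem~3.15]{BT01}}]\label{pro:pmc}
The PMCs of a graph $G$ are exactly the non-empty sets $\Omega\subseteq V(G)$ such that
\begin{enumerate}
\item[(P1)] no component of $G\setminus\Omega$ is full, and
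\item[(P2)] any two distinct non-adjacent vertices of $\Omega$ have neighbors in a common component of $G\setminus\Omega$.
\end{enumerate}
\end{proposition}

Both conditions can be checked directly in polynomial time.
A PMC $\Omega$ is \emph{free} if each of its vertices has a neighbor outside $\Omega$.
If $v\in\Omega$ has no such neighbor, then by (P2) it is adjacent to all other vertices of $\Omega$.
Hence a PMC that is not free equals $N[v]$ for some vertex $v$.

\subsection{Notation on Edge Clique Cover}
Let $\w$ be an edge clique cover of $G$, consisting of non-empty cliques.
We write $\w[X]$ for the set of cliques of $\w$ that meet $X$.
Every vertex lies in some clique of $\w$, so the union of the cliques in $\w[X]$ is $N[X]$.
If $X$ and $Y$ are anticomplete, then $\w[X]$ and $\w[Y]$ are disjoint.

The \emph{boundary} of a partition of $\w$ is the set of vertices that occur in cliques of at least two different parts.
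We use this definition also when some parts are empty.
For $\w'\subseteq\w$, we write $\partial(\w')$ for the boundary of the partition into $\w'$ and $\w\setminus\w'$.

\section{Characterization of Minimal Separators and PMCs}\label{sec:char}
In this section we express minimal separators and PMCs first by closed sets and then as boundaries.
Throughout, $\w$ is an edge clique cover of $G$ of size $\ecc$.

\begin{definition}
A set $X\subseteq V(G)$ is \emph{closed} if every vertex of $N(X)$ has a neighbor outside $N[X]$.
A \emph{closed pair} is an ordered pair of anticomplete closed sets, possibly empty.
\end{definition}

\begin{lemma}\label{lem:closed}
If $X$ is closed, then $N(X)=\partial(\w[X])$.
\end{lemma}
\begin{proof}
The vertices occurring in cliques of $\w[X]$ are those of $X\cup N(X)$.
A vertex of $X$ occurs in no other clique.
A vertex of $N(X)$ does, namely in a clique covering its edge to a vertex outside $N[X]$.
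\end{proof}

Let $C$ and $D$ be two full components of a minimal separator.
Every vertex of $N(C)$ has a neighbor in $D$, so $C$ is closed and the separator equals $\partial(\w[C])$.
Both $\w[C]$ and its complement are non-empty, as the latter contains $\w[D]$.
Thus there are at most $S(\ecc,2)$ minimal separators.

The next lemma is the key to both theorems.

\begin{lemma}\label{lem:split}
For every free PMC $\Omega$ there is a closed pair $(X,Y)$ such that $N(X)$ and $N(Y)$ are proper subsets of $\Omega$ whose union is $\Omega$.
\end{lemma}
\begin{proof}
Let $C_1,C_2,\dots$ be the components of $G\setminus\Omega$, ordered by their first vertices.
As $\Omega$ is free, there is a least $j$ with $N(C_1)\cup\dots\cup N(C_j)=\Omega$.
Put
\[
X=C_1\cup\dots\cup C_{j-1}\qquad\text{and}\qquad Y=C_j .
\]
These sets are anticomplete and $N(X)\cup N(Y)=\Omega$.
We have $N(X)\ne\Omega$ by the choice of $j$, and $N(Y)\neq\Omega$ by (P1).

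To see that each $Z\in\{X,Y\}$ is closed, fix $u\in\Omega\setminus N(Z)$.
By (P2), every vertex of $N(Z)$ is adjacent to $u$ or has a neighbor in a component $C$ with $u\in N(C)$.
The vertex $u$ lies outside $N[Z]$.
So does every such $C$, because $u\notin N(Z)$ means that $C$ is not one of the components forming~$Z$.
\end{proof}

We call the pair $(X,Y)$ constructed in this proof the \emph{split} of $\Omega$.
It directly yields a tripartition of the cover.

\begin{lemma}\label{lem:three}
Every PMC $\Omega\notin\w$ is the boundary of a partition of $\w$ into three non-empty parts.
\end{lemma}
\begin{proof}
We first make $\Omega$ free.
Enlarge each clique $W\in\w$ by a new vertex $x_W$ whose neighborhood is $W$.
No boundary changes, since $x_W$ occurs in only one clique.
If $W\subseteq\Omega$, then $\{x_W\}$ is a new component with neighborhood $W\neq\Omega$.
Otherwise $W$ meets exactly one component $C$ of $G\setminus\Omega$, and $x_W$ joins $C$ without changing its neighborhood, because $W\subseteq N[C]$.
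So (P1) and (P2) still hold, and $\Omega$ is a free PMC of the enlarged graph, in which we now work.

Let $(X,Y)$ be the split of $\Omega$, and partition $\w$ into $\w[X]$, $\w[Y]$, and the rest.
A vertex occurring in two parts occurs in one of the first two, so by Lemma~\ref{lem:closed} the boundary is
\[
\partial(\w[X])\cup\partial(\w[Y])=N(X)\cup N(Y)=\Omega .
\]
If some part were empty, the boundary would be just $\partial(\w[X])=N(X)$ or just $\partial(\w[Y])=N(Y)$, and neither of these is $\Omega$.
\end{proof}

Hence at most $S(\ecc,3)$ PMCs lie outside $\w$, and at most $\ecc$ lie in $\w$.
This proves Theorem~\ref{the:count}.

\section{Enumeration Algorithm}\label{sec:enum}
By Lemma~\ref{lem:split}, the task is to list the closed pairs of $G$.
For $I\subseteq V(G)$ let
\[
\cl(I)=\{v\in V(G)\mid N[v]\subseteq N[I]\}.
\]
By definition, $X$ is closed exactly when $\cl(X)=X$.
The operator $\cl$ is monotone and satisfies $I\subseteq\cl(I)$ and $N[\cl(I)]=N[I]$.
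Therefore $\cl(I)$ is closed and is contained in every closed superset of $I$.

\begin{lemma}\label{lem:pairs}
Given only $G$, its closed pairs can be listed, each once, in $O^*(3^{\ecc})$ time and polynomial space, where $\ecc$ is the least size of an edge clique cover of $G$.
\end{lemma}
\begin{proof}
For the analysis, fix a cover $\w$ of size $\ecc$.
A closed set $X=\cl(X)$ is determined by $N[X]$, and hence by $\w[X]$.
So a closed pair is determined by an ordered pair of disjoint subsets of $\w$, and there are at most $3^{\ecc}$ closed pairs.

Let $V_i=\{v_1,\dots,v_i\}$, and call $(X\cap V_i,\,Y\cap V_i)$ the \emph{$i$-prefix} of a closed pair $(X,Y)$.
If $(I,J)$ is the $i$-prefix of $(X,Y)$, then $I\subseteq\cl(I)\subseteq X$ and $J\subseteq\cl(J)\subseteq Y$.
Consequently, $(I,J)$ is the $i$-prefix of some closed pair if and only if $(\cl(I),\cl(J))$ is itself a closed pair with $i$-prefix $(I,J)$.
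This can be tested in polynomial time.

Now search depth first from the $0$-prefix $(\emptyset,\emptyset)$.
At an $i$-prefix $(I,J)$ with $i<n$, recurse into those of
\[
(I\cup\{v_{i+1}\},\,J),\qquad (I,\,J\cup\{v_{i+1}\}),\qquad (I,\,J)
\]
that are $(i+1)$-prefixes.
For each $i$, the search visits each of the at most $3^{\ecc}$ $i$-prefixes exactly once, and it stores only its current branch.
It outputs the $n$-prefixes, which are the closed pairs.
\end{proof}

To list the PMCs, first output the distinct sets $N[v]$ that satisfy (P1) and (P2).
These are exactly the PMCs that are not free.
Then, for each closed pair $(X,Y)$, output $\Omega=N(X)\cup N(Y)$ if $\Omega$ is a free PMC and $(X,Y)$ is its split.
This check takes polynomial time, and every free PMC has exactly one split.
This proves Theorem~\ref{the:list}.

\section{Conclusion}\label{sec:concl}
We obtained both the tight bound on PMCs and the listing algorithm from the split of a PMC into two closed sets.
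In the algorithm, the cover served only to bound the number of closed pairs.
The same proof therefore shows that a graph with $p$ closed pairs has at most $n+p$ PMCs, and that they can be listed in $O^*(p)$ time and polynomial space.
It would be interesting to know which other natural parameters bound $p$.

\end{document}
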